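# A Polynomial Time, Pure Differentially Private Estimator for Linear Regression, with a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time, $\varepsilon$-differentially private algorithm for linear regression in $\mathbb R^d$ with unknown, arbitrarily ill-conditioned covariance. It attains prediction error $\alpha$ from $\tilde O\big(d/(\alpha^2\varepsilon)+d^{4/3}/\varepsilon^{2/3}\big)$ samples, where the best earlier efficient algorithm needed $d^2$. The first term is necessary when the noise is only assumed to have bounded variance. Under the planted sparse vector conjecture, the exponent $4/3$ is optimal for polynomial-time algorithms, even for Gaussian data and success probability $2/3$. Since $\tilde O(d)$ samples suffice in exponential time, or under approximate privacy, pure privacy has a polynomial computational cost for regression. The upper bound also holds for covariance-aware mean estimation.

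## 1 Introduction

Differential privacy (DP) [DMNS06] limits what an algorithm can reveal about any one record. Under its strongest form, pure DP, the first sample-optimal estimators for high-dimensional problems took exponential time. Efficient ones followed for heavy-tailed means [HKM22], for Gaussians [HKMN23], and for binary product distributions [Sin23]. These results suggest that pure DP costs no more than logarithmic factors when computation is limited.

The estimator of [Sin23] is accurate in every direction relative to the spread of the data in that direction. It achieves this by first learning the scale of each coordinate privately. That paper asks whether such *private preconditioning* can be avoided, and whether other families of distributions can be handled.

We study these questions where preconditioning is unaffordable, namely when the covariance is a general unknown matrix. We avoid preconditioning and determine, under a standard conjecture, how many samples an efficient regression algorithm needs. The answer is polynomially larger than the statistical optimum.

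### 1.1 Estimation in an Unknown Geometry

In linear regression we observe pairs $(x,y)$ with $y=\langle\theta^*,x\rangle+e$, where $x$ has unknown covariance $\Sigma$. The natural error is the prediction error $\|\hat\theta-\theta^*\|_\Sigma=\|\Sigma^{1/2}(\hat\theta-\theta^*)\|$. The analogous error for a mean is $\|\Sigma^{-1/2}(\hat\mu-\mu)\|$. For binary product distributions, this is the $\chi^2$-type error used in [Sin23].

In both problems the noise added for privacy must be shaped like a matrix that we do not know. For a product distribution, that matrix has $d$ parameters and can be released. In general it has order $d^2$, and by a packing argument, releasing even a constant-factor approximation under pure DP takes $\Omega(d^2)$ samples. An estimator using fewer samples must exploit the geometry without publishing it.

### 1.2 Results

Our covariates may be any linear image of a *regular* distribution (Definition 2.1). This class includes Gaussians, log-concave distributions, and products of sub-exponential variables. Throughout, $\tilde O$ hides polynomial factors in the regularity constant and in the logarithms of all parameters, including the range $R$ of the unknowns.

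**Theorem 1.1 (Informal).** *There is a polynomial-time $\varepsilon$-DP algorithm for linear regression with noise variance at most $1$ that achieves $\|\hat\theta-\theta^*\|_\Sigma\le\alpha$ with high probability from*
$$n=\tilde O\Big(\frac{d}{\alpha^2\varepsilon}+\frac{d^{4/3}}{\varepsilon^{2/3}}\Big)$$
*samples. The same bound holds for covariance-aware mean estimation.*

**Theorem 1.2 (Informal).** *For regression, every $\varepsilon$-DP algorithm needs $\Omega(d/(\alpha^2\varepsilon))$ samples. Under the planted sparse vector conjecture, every polynomial-time $\varepsilon$-DP algorithm with $\alpha\le1/2$ needs $d^{4/3-\gamma}/\varepsilon^{2/3}$ samples, for any constant $\gamma>0$.*

The formal statements are Theorems 3.1, 4.1, 5.1 and 5.3. For Gaussian regression with constant $\alpha$, $\varepsilon$ and failure probability, the picture is as follows, up to logarithms.

| Privacy | Time | Samples | Source |
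|---|---|---|---|
| pure | exponential | $d$ | [AUZ23] |
| approximate | polynomial | $d$ | [BHH+24] |
| pure | polynomial | $d^2$ | [ABMT25] |
| pure | polynomial | $d^{4/3}$, conditionally optimal | this work |

The bound in [ABMT25] is $\tilde O(d^2/\alpha^2+d/(\alpha\varepsilon))$ for Gaussian data. Ours is smaller whenever $\varepsilon\gg1/d$, and allows heavy-tailed noise. Their argument that $d^2$ is necessary concerns failure probability $2^{-\Omega(n)}$, so there is no conflict. Our lower bound holds at failure probability $1/3$.

### 1.3 Overview of Techniques

**Scores from deletions.** We score a candidate $\theta$ by how well it fits the data after $k$ rows are deleted. We relax the choice of $\theta$ and of the deleted rows to one semidefinite program, in which no covariance estimate appears. If a row of the data changes, we delete that row too and raise $k$ by one. This gives privacy on every dataset. The relaxed score is convex in $\theta$, so the exponential mechanism can be run by log-concave sampling.

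**The exponent $4/3$.** The mechanism must separate $e^{\tilde O(d)}$ candidates, so the scores must remain meaningful up to $k\approx d/\varepsilon$. The danger is that deleting $k$ rows removes most of the variance in some direction. We show that the relaxation cannot do this once $n\gg(kd)^{2/3}$, which is $d^{4/3}/\varepsilon^{2/3}$.

**The lower bound.** Below that threshold, it is conjecturally hard to detect that $k$ rows carry almost all the variance in a hidden direction. An efficient estimator must then treat such data as Gaussian and return the corresponding answer. We arrange that the other $n-k$ rows leave $e^{\Omega(d)}$ possibilities for this answer. By group privacy, $k$ rows can raise the probability of the right one by a factor of only $e^{\varepsilon k}$. Hence $k\gtrsim d/\varepsilon$.

### 1.4 Motivation and Broader Impact

Regression is among the most common statistical analyses of sensitive data, and real covariates are often ill-conditioned. Our results show that pure privacy is available for it with far fewer than $d^2$ samples. They also identify a computational reason to prefer approximate DP. The two notions have the same statistical cost here at constant $\alpha$ and $\varepsilon$, but different costs in polynomial time.

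### 1.5 Related Work

The closest algorithmic work is [ABMT25], which gave the first efficient pure DP regression algorithm. It builds on the sum-of-squares exponential mechanism [MT07, HKM22] and on the reduction from robustness to privacy [HKMN23, AUZ23], as do we. Indexing scores by a number of deleted rows follows the inverse sensitivity and shifted inverse mechanisms [AD20, FDY22]. Our score for the mean is a tractable relative of the Tukey depth used in [BGSUZ21]. Repeated halving of the error goes back at least to [KLSU19].

The threshold $n\approx(kd)^{2/3}$ for certifying that no $k$ rows dominate a direction is due to Diakonikolas, Hopkins, Pensia and Tiegel [DHPT25], up to small polynomial factors. We need it for our particular program. We prove it directly, using the Cauchy–Schwarz and index-swapping argument familiar from random tensors [HSS15, GM15].

Earlier computational lower bounds for private regression and mean estimation are deduced from the hardness of robust estimation [GH22, DHPT25, ABMT25, ABCS26]. The deduction of [GH22] requires a very small failure probability. We instead combine indistinguishability with a packing argument [HT10].

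## 2 Preliminaries

Throughout, $d\ge2$, $R\ge2$ and $\alpha,\beta,\varepsilon\in(0,1]$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $a_+=\max(a,0)$. As in [HKMN23], real arithmetic is carried out to polynomially many bits.

### 2.1 Statistics Preliminaries

**Definition 2.1.** For $\kappa\geq 1$, a random vector $\xi\in\mathbb R^d$ is *$\kappa$-regular* if $\mathbb E\xi=0$, $\mathbb E\xi\xi^\top=I$, and

1. $\operatorname{Var}(\xi^\top B\xi)\le\kappa\|B\|_F^2$ for every matrix $B$;
2. $\Pr[|\langle u,\xi\rangle|>\kappa s]\le2e^{-s}$ for every unit vector $u$ and every $s\ge0$.

The standard Gaussian is $2$-regular. Standardized products of sub-exponential variables are $O(1)$-regular. Isotropic log-concave vectors are $O(\log d)$-regular, by the Poincaré inequality of [Kla23].

**Definition 2.2 (Regression model).** A sample is a pair $x=\Sigma^{1/2}\xi$, $y=\langle\theta^*,x\rangle+e$. Here $\xi$ is $\kappa$-regular, $\|\theta^*\|\le R$, $0\preceq\Sigma\preceq R^2I$, $\mathbb E[e\mid\xi]=0$ and $\mathbb E[e^2\mid\xi]\le1$.

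We use the following standard bounds.

**Lemma 2.3.** *Let $C$ be a large absolute constant and $\delta\in(0,1/2)$.*

1. *(Matrix Chernoff [Tro12].) Let $H_i$ be independent $p\times p$ matrices with $0\preceq H_i\preceq bI$ and $\sum\mathbb EH_i\preceq\mu I$. With probability $1-\delta$, $\|\sum H_i\|\le6\mu+b\log_2(p/\delta)$. If also $\sum\mathbb EH_i\succeq0.99\mu I$ and $\mu\ge Cb\log(p/\delta)$, then with probability $1-\delta$, $0.9\mu I\preceq\sum H_i\preceq1.1\mu I$.*
2. *(Vector Bernstein [Pin94].) Let $X_1,\dots,X_n$ be independent vectors with $\|X_i\|\le b$ and $\mathbb E\|X_i\|^2\le s^2$. With probability $1-\delta$, $\|\sum(X_i-\mathbb EX_i)\|\le C(s\sqrt n+b)\log(2/\delta)$.*
3. *(Spherical caps.) If $u$ is uniform on the unit sphere of a $p$-dimensional subspace and $r<1$, then $\Pr[\|u-a\|\le r]\le r^{p-1}$ for every fixed $a$.*

Sometimes the $H_i$ obey their bound only on a likely event. We then multiply each by the indicator of that bound. This leaves the sum unchanged on the event and can only decrease its expectation.

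### 2.2 Privacy Preliminaries

Datasets are *neighbors* if they differ in one row. An algorithm $M$ is *$\varepsilon$-DP* if $\Pr[M(Z)\in S]\le e^\varepsilon\Pr[M(Z')\in S]$ for all neighbors $Z,Z'$ and events $S$. For datasets differing in $t$ rows, the factor becomes $e^{\varepsilon t}$. We also use an averaged form, due in essence to [KV18].

**Lemma 2.4.** *If $M$ is $\varepsilon$-DP and $d_{\rm TV}(P,P')\le\rho$, then $\Pr[M(P^{\otimes n})\in S]\le e^{2\varepsilon\rho n}\Pr[M(P'^{\otimes n})\in S]$.*

*Proof.* Fix all rows but one, and let $\Phi(z)$ be the probability of $S$ when that row is $z$. Then
$$\mathbb E_P\Phi-\mathbb E_{P'}\Phi\le\rho(\sup\Phi-\inf\Phi)\le\rho(e^\varepsilon-1)\,\mathbb E_{P'}\Phi\le2\varepsilon\rho\,\mathbb E_{P'}\Phi.$$
Apply this to each row in turn. ∎

#### 2.2.1 A Private Sampler for Convex Scores

**Fact 2.5 (Log-concave sampling and integration [LV06]).** *Let $f$ be convex and $B$-Lipschitz on $[-R,R]^d$, with $B\ge1$, and given by an evaluation oracle. In time $\operatorname{poly}(d,\log(RB),1/\zeta,\log(1/\delta))$, one can sample within total-variation distance $\delta$ of the density proportional to $e^{-f}$. In the same time, one can estimate $\int e^{-f}$ within a factor $e^{\pm\zeta}$, with failure probability $\delta$.*

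**Lemma 2.6.** *Let $N\ge2$, $B\ge1$ and $Q=[-R,R]^d$. Suppose every dataset $Z$ determines convex, $B$-Lipschitz functions $f_1^Z,\dots,f^Z_{N-1}:Q\to[0,\infty)$, each computable to $b$ bits in time polynomial in $b$ and the input size. Suppose that for all neighbors $Z,Z'$ and all $k\le N-2$,*
$$f^{Z'}_{k+1}\le f^Z_k+\varepsilon.\tag{1}$$
*Then there is a $5\varepsilon$-DP algorithm* Sample*, running in time polynomial in the input size, $N$, $1/\varepsilon$ and $\log(RB)$, with the following guarantee. If $\theta^*\in Q$, $S\subseteq Q$ and $g>0$ satisfy*
$$\min\{f_k^Z(\theta),\ \varepsilon N\}\ge f_1^Z(\theta^*)+g\qquad\text{for all }\theta\in S,\ k<N,\tag{2}$$
*then its output on $Z$ lies in $S$ with probability at most $62\,\varepsilon^{-1}(3RB\sqrt d)^de^{-g}$.*

*Proof.* Put $f_k^Z=0$ for $k\ge N$, so that (1) holds for all $k$. Define
$$\phi^Z(\theta)=\sum_{k\ge1}\exp\big(-\varepsilon k-f_k^Z(\theta)\big).$$
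Divide $Q$ into $H\le(3RB\sqrt d)^d$ congruent cubes of diameter at most $1/B$. Let $\pi^Z$ give the center of each cube a probability proportional to the integral of $\phi^Z$ over that cube.

Shifting $k$ by one and using (1) gives $\phi^{Z'}\ge e^{-2\varepsilon}\phi^Z$, and the reverse inequality holds by symmetry. So $\pi^Z$ and $\pi^{Z'}$ agree pointwise within $e^{\pm4\varepsilon}$.

On the cube containing $\theta^*$ we have $\phi^Z\ge e^{-2-f_1^Z(\theta^*)}$. On a cube with center in $S$, (2) gives $\phi^Z\le5\varepsilon^{-1}e^{-f_1^Z(\theta^*)-g}$. Hence $\pi^Z(S)\le37\varepsilon^{-1}He^{-g}$.

It remains to sample. The terms with $k\ge N$ sum to a constant, so $\phi^Z$ is a sum of $N$ log-concave functions. That constant also ensures that every center has probability at least $e^{-\varepsilon N}/H$. Using Fact 2.5, estimate the $N$ integrals within $e^{\pm\varepsilon/8}$, choose a term in proportion to the estimates, and sample from it. Output the center of the cube reached.

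Set the total of all failure probabilities and sampling errors to $\varepsilon e^{-\varepsilon N}/(20H)$, whose logarithm is polynomially bounded. The output law is then within $e^{\pm\varepsilon/2}$ of $\pi^Z$ at every point. Both claims follow. ∎

## 3 A Pure DP Regression Estimator

**Theorem 3.1.** *Algorithm 1 is $\varepsilon$-DP on all inputs, and runs in time polynomial in the input size, $1/\varepsilon$ and $\log(R/\alpha\beta)$. Given*
$$n\ge\tilde O\Big(\frac d{\alpha^2\varepsilon}+\frac{d^{4/3}}{\varepsilon^{2/3}}\Big)$$
*samples from the model of Definition 2.2, it outputs $\hat\theta$ with $\|\hat\theta-\theta^*\|_\Sigma\le\alpha$ with probability at least $1-\beta$.*

### 3.1 The Algorithm

In the definitions below and in the analysis of a single round, $n$ denotes the size of one batch.

**The relaxation.** Let $\mathcal V_k(p)$ be the cone of positive semidefinite block matrices $V=(V_{ij})_{0\le i,j\le n}$, with $p\times p$ blocks, such that
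$$V_{ij}=V_{ij}^\top\ \text{ for all }i,j,\qquad V_{ii}=V_{0i}\ \text{ for all }i,\qquad\sum_{i=1}^nV_{ii}\preceq kV_{00}.$$
The intended members are $V_{ij}=s_is_jvv^\top$, where $s_0=1$ and $s_1,\dots,s_n\in\{0,1\}$ mark at most $k$ deleted rows. We write $[v]$ for the member in which no row is deleted. We use three properties of the cone.

- **(P1)** $0\preceq V_{ii}\preceq V_{00}$. Indeed, $V_{00}-V_{ii}=V_{00}-V_{0i}-V_{i0}+V_{ii}\succeq0$.
- **(P2)** For any $q\times p$ matrix $A$, the blocks $AV_{ij}A^\top$ form a member of $\mathcal V_k(q)$.
- **(P3)** Let $V^{(j)}$ be obtained by replacing block row and column $j$ with block row and column $0$. Then $V^{(j)}\in\mathcal V_{k+1}(p)$. Its $j$-th diagonal block is $V_{00}$, and its other diagonal blocks are unchanged.

**The scores.** A round starts from a public estimate $\theta_0$ and an error bound $r$. Let $G_i$ be the symmetric matrix of the following quadratic form in $v=(v_0,v')\in\mathbb R\times\mathbb R^d$:
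$$v^\top G_iv=(v_0y_i-\langle v',x_i\rangle)^2-v_0^2\,(y_i-\langle\theta_0,x_i\rangle)^2 .$$
At $v=(1,\theta)$, this is the loss of $\theta$ on row $i$ minus that of $\theta_0$.

Let $\mathcal W_k$ consist of those $V\in\mathcal V_k(d+1)$ for which $V_{00}$ has top-left entry $1$ and trace at most $1+R^2$. Let $\theta(V)\in\mathbb R^d$ be the rest of the first column of $V_{00}$. For a parameter $K$, define
$$\ell_i(V)=\langle G_i,V_{00}-V_{ii}\rangle,\qquad J(V)=\sum_{i=1}^n\max\Big\{\frac{\ell_i(V)}{nr^2},\,-\frac1K\Big\},$$
$$F_k(\theta)=\min_{V\in\mathcal W_k}\Big\{\big(2+J(V)\big)_++\frac Rr\,\|\theta-\theta(V)\|\Big\}.$$

> **Algorithm 1: Pure DP Regression Estimator**
>
> **Input:** samples $(x_i,y_i)$ and parameters $\varepsilon,\alpha,\beta,R$.
>
> 1. Set $\varepsilon_0=\varepsilon/5$, $T=\lceil\log_2(R^2/\alpha)\rceil$, $t=\lceil Cd\log(dR/\alpha\beta\varepsilon)/\varepsilon_0\rceil$, $K=500t$ and $N=4K$, where $C$ is a large constant.
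> 2. Split the samples into $T$ equal batches. Set $\theta_0=0$ and $r=R^2$.
> 3. For each batch in turn:
>    - form the scores $f_k=\varepsilon_0KF_k$ for $1\le k<N$;
>    - replace $\theta_0$ by the output of Sample, run with parameters $\varepsilon_0$, $N$ and $B=\varepsilon_0KR/\alpha$;
>    - replace $r$ by $r/2$.
> 4. Return $\theta_0$.

### 3.2 Privacy Analysis

**Proposition 3.2.** *Algorithm 1 is $\varepsilon$-DP.*

*Proof.* The function $F_k$ is the partial minimum of a jointly convex function over a convex set, so it is convex. It is nonnegative and $(R/r)$-Lipschitz, and $r>\alpha$ in every round.

Let batches $Z$ and $Z'$ differ in row $j$, and let $V$ attain $F_k^Z(\theta)$. By (P3), $V^{(j)}\in\mathcal W_{k+1}$ and $\theta(V^{(j)})=\theta(V)$. For $V^{(j)}$, the $j$-th term of $J$ is zero whatever row $j$ contains. For $V$, that term was at least $-1/K$. The other terms are unchanged. So $F^{Z'}_{k+1}\le F_k^Z+1/K$, which is (1) with $\varepsilon_0$.

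By Lemma 2.6, each round is $5\varepsilon_0$-DP for every value of $\theta_0$. Each row is used in only one round. ∎

### 3.3 Efficiency Analysis

**Proposition 3.3.** *Algorithm 1 has the running time stated in Theorem 3.1.*

*Proof.* By Lemma 2.6, it suffices to evaluate $F_k$. The set $\mathcal W_k$ is bounded, since $\operatorname{tr}V\le(1+k)(1+R^2)$, and it has an efficient separation oracle.

It also contains a ball of inverse-polynomial radius in the affine space cut out by its equality constraints. A center is $V_{ij}=\mathbb E[s_is_j]\cdot\operatorname{diag}(1,\frac1{2d}I_d)$, where $s_0=1$ and the other $s_i$ are independent Bernoulli variables of mean $1/(2n)$. So the ellipsoid method [GLS88] computes $F_k(\theta)$ to $b$ bits in polynomial time. ∎

### 3.4 Accuracy Analysis

#### 3.4.1 Analysis of the Relaxation

We first show that the relaxation cannot remove much variance from any direction.

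**Proposition 3.4.** *Let $\xi_1,\dots,\xi_n$ be i.i.d. and $\kappa$-regular, and let $n\ge\tilde O(d+N+(Nd)^{2/3})$. With probability $1-\beta$, we have $0.9nI\preceq\sum_i\xi_i\xi_i^\top\preceq1.1nI$, and*
$$\sum_{i=1}^n\xi_i^\top V_{ii}\xi_i\le0.1\,n\operatorname{tr}V_{00}\qquad\text{for all }V\in\mathcal V_N(d).\tag{3}$$

*Proof.* All failure probabilities below are taken to be $\beta/\operatorname{poly}(n)$. By regularity and a union bound, there is a number $D=\tilde O(d)$ such that
$$\|\xi_i\|^2\le D\ \text{ for all }i,\qquad\langle\xi_i,\xi_j\rangle^2\le\tilde O(d)\ \text{ for all }i\ne j.\tag{4}$$
Since $\mathbb E\langle u,\xi\rangle^4\le\kappa+1$ for unit $u$, Cauchy–Schwarz shows that truncating at $\|\xi\|^2\le D$ lowers $\mathbb E\xi\xi^\top$ by at most $0.01I$. Lemma 2.3(1) then gives the first assertion.

Put $Y_i=\xi_i\xi_i^\top-I$. Then
$$Y_i^2=(\|\xi_i\|^2-2)\xi_i\xi_i^\top+I\preceq D\,\xi_i\xi_i^\top+I.\tag{5}$$
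Let $M$ be the symmetric $nd\times nd$ matrix with blocks $M_{ij}=Y_jY_i$ for $i\ne j$, and $M_{ii}=0$. The order of the two factors matters.

**Claim 3.5.** *With high probability, $\|M\|\le\tilde O(n+d\sqrt n)$.*

*Proof.* Regularity gives $\mathbb E\operatorname{vec}(Y_i)\operatorname{vec}(Y_i)^\top\preceq\kappa I$, and (4) gives $\|Y_i\|_F^2\le D^2+d$. By Lemma 2.3(1),
$$\Gamma:=\Big\|\sum_i\operatorname{vec}(Y_i)\operatorname{vec}(Y_i)^\top\Big\|\le\tilde O(n+d^2).$$

Bisect $[n]$ recursively. Each pair $i\ne j$ is separated at exactly one node, and nodes of equal depth occupy disjoint diagonal blocks of $M$. So $\|M\|\le\lceil\log_2n\rceil\max\|M_{\mathcal I\mathcal J}\|$, where the maximum is over fewer than $n$ fixed pairs of disjoint sets $\mathcal I,\mathcal J$.

Fix such a pair and condition on $(\xi_i)_{i\in\mathcal I}$. The block columns $C_j=(Y_jY_i)_{i\in\mathcal I}$, for $j\in\mathcal J$, are then independent, and $\|M_{\mathcal I\mathcal J}\|^2=\|\sum_jC_jC_j^\top\|$.

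We first bound the terms of this sum. By (5),
$$C_j^\top C_j=\sum_{i\in\mathcal I}Y_iY_j^2Y_i\preceq D\sum_{i\in\mathcal I}(Y_i\xi_j)(Y_i\xi_j)^\top+\sum_{i\in\mathcal I}Y_i^2 .$$
Since $Y_i\xi_j=\langle\xi_i,\xi_j\rangle\xi_i-\xi_j$, we have $(Y_i\xi_j)(Y_i\xi_j)^\top\preceq2\langle\xi_i,\xi_j\rangle^2\xi_i\xi_i^\top+2\xi_j\xi_j^\top$. With (4), (5) and $\sum\xi_i\xi_i^\top\preceq1.1nI$, this gives $\|C_j\|^2\le\tilde O(nd^2)$.

Next we bound their expectations. Take $a=(a_i)_{i\in\mathcal I}$ with $a_i\in\mathbb R^d$. Let $\mathbf e_l$ be the standard basis vectors, and set $B_l=\sum_iY_i\mathbf e_la_i^\top$. Then $\|C_j^\top a\|^2=\sum_l\langle Y_j,B_l\rangle^2$. By regularity,
$$\mathbb E_{\xi_j}\|C_j^\top a\|^2\le\kappa\sum_l\|B_l\|_F^2=\kappa\sum_{c=1}^d\Big\|\sum_{i\in\mathcal I}a_i[c]\,Y_i\Big\|_F^2\le\kappa\Gamma_{\mathcal I}\|a\|^2 .$$
Here $\Gamma_{\mathcal I}\le\Gamma$ is defined like $\Gamma$, with the sum restricted to $\mathcal I$. Lemma 2.3(1) now gives $\|M_{\mathcal I\mathcal J}\|^2\le6n\kappa\Gamma+\tilde O(nd^2)=\tilde O(n^2+nd^2)$. ∎

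We now prove (3). Normalize $\operatorname{tr}V_{00}=1$, and let $S$ be the left side of (3). Factor $V_{ij}=A_iA_j^\top$, so that $\|A_0\|_F=1$. Using $V_{ii}=V_{i0}$ and $\sum_{i\geq1}\operatorname{tr}V_{ii}\le N$,
$$S\le N+\sum_{i\ge1}\operatorname{tr}(A_0^\top Y_iA_i)\le N+\Big\|\sum_{i\ge1}Y_iA_i\Big\|_F .$$
The square of the last norm is $\sum_{i,j\ge1}\operatorname{tr}(Y_iY_jV_{ji})$.

By (5), the terms with $i=j$ contribute at most $DS+N$. For the others, each block $V_{ji}$ is symmetric, so transposing gives
$$\operatorname{tr}(Y_iY_jV_{ji})=\operatorname{tr}(Y_jY_iV_{ji})=\operatorname{tr}(M_{ij}V_{ji}).$$
The matrix $(V_{ij})_{i,j\ge1}$ is positive semidefinite with trace at most $N$. So these terms contribute at most $N\|M\|$.

Thus $S\le N+\sqrt{DS+N+N\|M\|}$. Since $\sqrt{DS}\le(D+S)/2$,
$$S\le2N+D+2\sqrt{N(1+\|M\|)}=\tilde O\big(N+d+\sqrt{Nn}+\sqrt{Nd}\,n^{1/4}\big).$$
This is at most $0.1n$ under the hypothesis on $n$. ∎

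#### 3.4.2 Analysis of a Round

**Lemma 3.6.** *Fix $\theta_0$ and $r\ge\alpha$ with $\|\theta_0-\theta^*\|_\Sigma\le r$. Suppose the batch has size $n\ge\tilde O(K/\alpha^2+(Kd)^{2/3})$. Then with probability $1-\beta/T$, the round outputs $\theta$ with $\|\theta-\theta^*\|_\Sigma\le r/2$.*

*Proof.* We analyze a cleaned batch, and return to the real one by group privacy. Let $\tau=\sqrt{n/t}$ and $\bar e_i=e_i\mathbf 1\{|e_i|\le\tau\}$. The cleaned batch has responses $\langle\theta^*,x_i\rangle+\bar e_i$. On it, the loss of $\theta^*$ on row $i$ minus that of $\theta_0$ is
$$\ell_i^*=-\langle\theta^*-\theta_0,x_i\rangle^2-2\bar e_i\langle\theta^*-\theta_0,x_i\rangle .$$

**Claim 3.7.** *Let $c=1/200$. With probability $1-\beta/(2T)$, the conclusions of Proposition 3.4 hold, the two batches differ in at most $7t$ rows, and*
$$\text{(a) }\ N\max_i|\ell_i^*|\le cnr^2,\qquad\text{(b) }\ \Big\|\sum_i\bar e_i\xi_i\Big\|\le cnr,\qquad\text{(c) }\ N\Big\|\sum_i\bar e_i^2\xi_i\xi_i^\top\Big\|\le(cnr)^2 .$$

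*Proof.* Each row is altered with probability at most $1/\tau^2=t/n$. Lemma 2.3(1) with $p=1$ bounds the number of altered rows by $7t$.

By regularity, $|\langle\theta^*-\theta_0,x_i\rangle|\le\tilde O(r)$ for all $i$. So $|\ell_i^*|\le\tilde O(r^2+r\sqrt{n/t})$, which gives (a).

For (b), apply Lemma 2.3(2) to $X_i=\bar e_i\xi_i\mathbf 1\{\|\xi_i\|^2\le D\}$, with $D$ as in (4). Here $\mathbb E\|X_i\|^2\le d$ and $\|X_i\|\le\tau\sqrt D$. We have $|\mathbb E[\bar e_i\mid\xi_i]|\le1/\tau$ and $\Pr[\|\xi_i\|^2>D]\le1/n$, so $\|\mathbb EX_i\|\le1/\tau+n^{-1/2}$. Since $t\ge d$, the norm in (b) is $\tilde O(\sqrt{nt})$.

For (c), we have $\mathbb E\bar e_i^2\xi_i\xi_i^\top\preceq I$ and $\tau^2D=\tilde O(n)$. By Lemma 2.3(1), the norm in (c) is $\tilde O(n)$.

All three bounds follow from $n\ge\tilde O(K/\alpha^2)$ and $r\ge\alpha$. ∎

Assume these events, and compute the scores on the cleaned batch. Put $J^*=\sum_i\ell_i^*/(nr^2)$.

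**Claim 3.8 (Score of the truth).** *We have $-2\le J^*\le1$ and $F_1(\theta^*)\le2+J^*$.*

*Proof.* The bound $\sum\xi_i\xi_i^\top\preceq1.1nI$ and (b) give $-1.1-2c\le J^*\le2c$. Take $V=[(1,\theta^*)]$. Then $\theta(V)=\theta^*$ and $\ell_i(V)=\ell_i^*$. By (a), no term of $J$ is clipped, so $J(V)=J^*$. ∎

**Claim 3.9 (Scores of distant points).** *If $k<N$ and $\|\theta-\theta^*\|_\Sigma>r/2$, then $F_k(\theta)\ge2+J^*+0.1$.*

*Proof.* Let $V\in\mathcal W_k$. Apply (P2) with the map $(v_0,v')\mapsto(v_0,\Sigma^{1/2}(v'-v_0\theta^*))$, and write the resulting diagonal blocks as
$$\begin{pmatrix}w_i&b_i^\top\\b_i&U_i\end{pmatrix},\qquad0\le i\le n.\tag{6}$$
Then $w_0=1$, $\sum_{i\ge1}w_i\le N$ and $b_0=\Sigma^{1/2}(\theta(V)-\theta^*)$. Expanding $G_i$ in these coordinates gives
$$\ell_i(V)=(1-w_i)\ell_i^*-2\bar e_i\langle b_0-b_i,\xi_i\rangle+\xi_i^\top(U_0-U_i)\xi_i .$$
Define $q\geq0$ by $\operatorname{tr}U_0=q^2r^2$. Positivity of (6) gives $\|b_0\|\le qr$ and $\langle b_i,\xi_i\rangle^2\le w_i\,\xi_i^\top U_i\xi_i$. We sum each part of $\ell_i(V)$ over $i\ge1$.

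- By (a), $\sum(1-w_i)\ell_i^*\ge nr^2(J^*-c)$.
- By (b), $|\sum\bar e_i\langle b_0,\xi_i\rangle|\le cnr^2q$.
- By Cauchy–Schwarz, (P1) and (c),
$$\Big|\sum\bar e_i\langle b_i,\xi_i\rangle\Big|\le\Big(\sum w_i\Big)^{1/2}\Big(\sum\bar e_i^2\,\xi_i^\top U_0\xi_i\Big)^{1/2}\le cnr^2q .$$
- By (P2), the lower-right parts of the blocks form a member of $\mathcal V_N(d)$. Proposition 3.4 therefore gives $\sum\xi_i^\top(U_0-U_i)\xi_i\ge0.8nr^2q^2$.

Clipping only increases $J$, so $J(V)\ge J^*-c-4cq+q^2/2$.

Next, $R\|\theta-\theta(V)\|\ge\|\theta-\theta(V)\|_\Sigma\ge r/2-qr$. So the objective defining $F_k(\theta)$ is at least
$$2+J^*+\big[q^2/2+(1/2-q)_+-4cq-c\big].$$
The bracket is at least $1/8-3c>0.1$ for every $q\ge0$. ∎

Claims 3.8 and 3.9, together with $N=4K$, give (2) on the cleaned batch. Here $S=\{\theta:\|\theta-\theta^*\|_\Sigma>r/2\}$ and $g=0.1\varepsilon_0K=50\varepsilon_0t$.

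The round is $5\varepsilon_0$-DP, and the real batch differs from the cleaned one in at most $7t$ rows. So on the real batch, the output lies in $S$ with probability at most
$$e^{35\varepsilon_0t}\cdot62\,\varepsilon_0^{-1}(3RB\sqrt d)^d\,e^{-50\varepsilon_0t}.$$
This is at most $\beta/(2T)$ when the constant in the definition of $t$ is large enough. ∎

#### 3.4.3 Putting It All Together

Initially $\|\theta_0-\theta^*\|_\Sigma\le R^2=r$. Each batch is independent of the estimate with which its round begins. By Lemma 3.6 and a union bound, with probability $1-\beta$ the final error is at most $R^22^{-T}\le\alpha$. Since $K=\tilde O(d/\varepsilon)$, the total number of samples is
$$T\cdot\tilde O\big(K/\alpha^2+(Kd)^{2/3}\big)=\tilde O\Big(\frac d{\alpha^2\varepsilon}+\frac{d^{4/3}}{\varepsilon^{2/3}}\Big).$$
With Propositions 3.2 and 3.3, this proves Theorem 3.1. ∎

## 4 A Pure DP Covariance-Aware Mean Estimator

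The same relaxation estimates a mean in a single round.

**Theorem 4.1.** *Let the samples be $x_i=\mu+\Sigma^{1/2}\xi_i$, where the $\xi_i$ are i.i.d. and $\kappa$-regular, $\|\mu\|\le R$ and $\Sigma\succeq R^{-2}I$. There is an $\varepsilon$-DP algorithm, with the running time and sample size of Theorem 3.1, that outputs $\hat\mu$ with $\|\Sigma^{-1/2}(\hat\mu-\mu)\|\le\alpha$ with probability $1-\beta$.*

*Proof.* Take $\varepsilon_0$ and $N$ as in Algorithm 1. Put $\eta=\alpha/3$, $z_i=(1,x_i)$ and $\tilde\theta=(1,\theta)$. Define
$$h_k(\theta)=\max\Big\{\tilde\theta^\top V_{00}\tilde\theta-\frac{1+\eta^2}n\sum_{i=1}^nz_i^\top(V_{00}-V_{ii})z_i\ :\ V\in\mathcal V_k(d+1),\ \operatorname{tr}V_{00}\le1\Big\}.$$
Informally, $h_k(\theta)=0$ certifies that $\theta$ stays near the center of the data whichever $k$ rows are deleted. The algorithm runs Sample with parameter $\varepsilon_0$ on the scores $f_k=\Lambda h_{N-k}$, where $\Lambda=5\varepsilon_0NR^4/\eta^2$.

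*Privacy and efficiency.* Each $h_k$ is nonnegative, convex and $4R\sqrt d$-Lipschitz on $[-R,R]^d$. It can be computed as in Proposition 3.3, with the center rescaled. By (P1), every subtracted term is nonnegative. So (P3) gives $h^{Z'}_{k+1}\ge h_k^Z$ for neighbors $Z,Z'$, which implies (1).

*Accuracy.* Let $\bar\xi$ be the average of the $\xi_i$. With probability $1-\beta/2$, the conclusions of Proposition 3.4 hold and $\lambda:=\|\bar\xi\|+\sqrt{N/n}\le\eta/3$. The second bound follows from Lemma 2.3(2), with truncation as in Claim 3.7.

We first show that $h_k(\mu)=0$ for $k<N$. Apply (P2) with $A(v_0,v')=(v_0+\langle v',\mu\rangle,\Sigma^{1/2}v')$, and write the diagonal blocks as in (6). At $\theta=\mu$, the first term of the objective is $w_0$. Put $u^2=\operatorname{tr}U_0$. By Cauchy–Schwarz and Proposition 3.4,
$$\begin{aligned}\frac1n\sum z_i^\top(V_{00}-V_{ii})z_i&=\frac1n\sum\big[w_0-w_i+2\langle b_0-b_i,\xi_i\rangle+\xi_i^\top(U_0-U_i)\xi_i\big]\\&\ge(1-\lambda^2)w_0-2\lambda\sqrt{w_0}\,u+0.8u^2\ \ge\ (1-3\lambda^2)w_0 .\end{aligned}$$
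Since $(1+\eta^2)(1-\eta^2/3)\ge1$, the objective is never positive.

Now suppose $a=\Sigma^{-1/2}(\theta-\mu)$ has norm greater than $\alpha$. Choose $v$ with $Av=(1,\eta a/\|a\|)$, so that $\|v\|^2\le5R^4$. Then
$$\langle v,\tilde\theta\rangle^2\ge(1+\eta\alpha)^2\ge1+6\eta^2,\qquad\frac1n\sum\langle v,z_i\rangle^2\le1+2\eta\|\bar\xi\|+1.1\eta^2\le1+2\eta^2 .$$
Taking $V=[v/\|v\|]$ gives $h_k(\theta)\ge\eta^2/(5R^4)$ for every $k$.

So (2) holds with $\theta^*=\mu$ and $g=\varepsilon_0N$. Lemma 2.6 bounds the remaining failure probability by $\beta/2$. ∎

## 5 Lower Bounds

### 5.1 The Statistical Term

**Theorem 5.1.** *Suppose an $\varepsilon$-DP algorithm achieves error $\alpha$ with probability $2/3$ throughout the model of Definition 2.2, with $\kappa=2$. Then it uses $n=\Omega(d/(\alpha^2\varepsilon))$ samples.*

*Proof.* Let $x\sim\mathcal N(0,I)$, and let $\theta^*$ be uniform on the sphere of radius $2\alpha$. With $a=\langle\theta^*,x\rangle$, set $y=(1+a^2)/a$ with probability $a^2/(1+a^2)$, and $y=0$ otherwise. Given $x$, the response has mean $a$ and variance at most $1$.

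The law of $(x,y)$ is within total-variation distance $\mathbb Ea^2=4\alpha^2$ of the law of $(x,0)$. On samples from the latter, the output is independent of $\theta^*$. Lemmata 2.4 and 2.3(3) give $2/3\le e^{8\varepsilon\alpha^2n}2^{-(d-1)}$. ∎

### 5.2 The Computational Term

The *planted sparse vector problem* in dimension $p$ with density $\rho$ asks us to distinguish two ways of drawing $n'$ vectors. Put $\sigma=1/p$.

- **Null.** The vectors are i.i.d. $\mathcal N(0,I_p)$.
- **Planted.** A unit vector $v$ is drawn uniformly, and given $v$ the vectors are i.i.d. Each is standard Gaussian on $v^\perp$. Its component along $v$ is, independently, $\sqrt{1-\sigma^2}\,\chi+\mathcal N(0,\sigma^2)$. Here $\chi=0$ with probability $1-\rho$, and $\chi$ is uniform on $\{\pm\rho^{-1/2}\}$ otherwise.

In the planted case, the column span of the $n'\times p$ data matrix contains a noisy sparse vector.

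**Conjecture 5.2 (Planted sparse vector).** *Fix $\gamma>0$. If $p^{-1/2}\le\rho\le1/2$ and $n'\le\rho^2p^{2-\gamma}$, then no polynomial-time algorithm distinguishes the two cases with error probability $o(1)$.*

This threshold is supported by low-degree and statistical query lower bounds [MW21, CdO22, DH23]. The inverse-polynomial noise excludes the lattice attacks that solve the noiseless problem [ZSWB22]. Our reduction does not use the law of the nonzero values of $\chi$, so it also applies to the Bernoulli–Gaussian variant.

**Theorem 5.3.** *Assume Conjecture 5.2. Fix $\gamma\in(0,1/3)$, let $d^{-1+3\gamma}\le\varepsilon\le1$, and let $n=\lfloor d^{4/3-\gamma}\varepsilon^{-2/3}\rfloor$. No polynomial-time $\varepsilon$-DP algorithm has the following guarantee for all large $d$. Whenever $\|\theta^*\|\le d$ and $I\preceq\Sigma\preceq d^2I$, given $n$ samples with $x\sim\mathcal N(0,\Sigma)$ and independent noise $e\sim\mathcal N(0,1)$, it outputs $\hat\theta$ with $\|\hat\theta-\theta^*\|_\Sigma\le1/2$ with probability at least $2/3$.*

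For $\varepsilon<d^{-1+3\gamma}$ we have $d^{4/3-\gamma}\varepsilon^{-2/3}\le d/\varepsilon$. So Theorem 5.1 covers the remaining range in Theorem 1.2, up to a constant.

*Proof.* Let $\mathcal A$ be such an algorithm. Set
$$m=\lfloor d/2\rfloor,\qquad p=m+1,\qquad\rho=\frac d{100\,\varepsilon n},\qquad L=\lceil2\log_2d\rceil,\qquad n'=Ln .$$
For large $d$ we have $p^{-1/2}\le\rho\le1/50$ and $\rho^2p^2=\Theta(nd^{3\gamma})$. Hence $n'\le\rho^2p^{2-\gamma}$, and Conjecture 5.2 applies.

**The test.** Split the $n'$ vectors into $L$ batches, and write each vector as $(w,y_0)\in\mathbb R^m\times\mathbb R$. Let $\mathcal T$ be the set of numbers $\sigma(1+\rho)^j\le1$ with $j\ge0$ an integer, so $|\mathcal T|=O(d)$. For each *guess* $s\in\mathcal T$ and each batch, run the following trial with fresh randomness.

1. Draw a Haar-random $d\times d$ orthogonal matrix $O$, and draw $\theta^*\sim\mathcal N(0,I_d)$.
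2. For each row, draw $g\sim\mathcal N(0,I_{d-m})$. Set $x=O(w/s,\,g)$ and $y=\langle\theta^*,x\rangle+y_0$.
3. Run $\mathcal A$ on these rows. The trial *succeeds* if $\|\hat\theta-\theta^*\|\le1/2$.

The test answers "planted" exactly when, for some guess, all $L$ trials fail.

**Claim 5.4 (Null case).** *The test answers "null" with probability $1-o(1)$.*

*Proof.* Given $O$ and $\theta^*$, the rows form a Gaussian regression instance with $I\preceq\Sigma\preceq p^2I\preceq d^2I$. Also $\|\theta^*\|\le d$ with probability $1-o(1)$. Since $\|\cdot\|\le\|\cdot\|_\Sigma$, each trial succeeds with probability at least $1/2$. The trials for one guess are independent, so the test errs with probability at most $|\mathcal T|2^{-L}=o(1)$. ∎

**Claim 5.5 (Planted case).** *The test answers "planted" with probability $1-o(1)$.*

*Proof.* Write $v=(\sqrt{1-h^2}\,a,\ h)$, where $a\in\mathbb R^m$ is a unit vector. With probability $1-o(1)$ we have $10\sigma\le|h|\le1/10$. Fix such a $v$.

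*Step 1: the rows with $\chi=0$.* These have law $\mathcal N(0,I-(1-\sigma^2)vv^\top)$. The pair $(\langle a,w\rangle,y_0)$ is independent of the rest of $w$, and its covariance matrix has determinant $\sigma^2$. The variance of $\langle a,w\rangle$ is $\tau^2=\sigma^2+(1-\sigma^2)h^2$. Therefore
$$y_0=\frac b\tau\langle a,w\rangle+\zeta,\qquad b^2=1-(1-\sigma^2)h^2-\frac{\sigma^2}{\tau^2}\in[0.9,1],$$
where $\zeta\sim\mathcal N(0,\sigma^2/\tau^2)$ is independent of $w$.

Choose the guess with $s\le\tau\le(1+\rho)s$, and consider one trial. Define
$$u=O(a,0),\qquad E=O(a^\perp\times\{0\}),\qquad b'=bs/\tau,\qquad\varphi=\theta^*+b'u .$$
Then $0.8\le|b'|\le1$, and a row with $\chi=0$ is mapped to a pair with
$$y=\langle\varphi,x\rangle+\zeta .$$
Its covariate $x$ is a centered Gaussian. It has variance $s^{-2}$ on $E$, variance $(\tau/s)^2$ along $u$, and variance $1$ on the rest of $E^\perp$.

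*Step 2: ideal rows.* Define an *ideal* row in the same way, but with variance exactly $1$ along $u$. This changes the law by at most $\rho$ in total variation, since $1\le\tau/s\le1+\rho$. Rows with $\chi\ne0$ have probability $\rho$. So, given $O$ and $\theta^*$, the law of an actual row is within $2\rho$ of the ideal law. By Lemma 2.4,
$$\Pr[\text{success}]\le e^{4\varepsilon\rho n}\Pr[\text{success on ideal rows}]=e^{0.04d}\Pr[\text{success on ideal rows}].\tag{7}$$

*Step 3: ideal rows hide $u$.* The ideal covariates have variance $1$ on all of $E^\perp$. So the ideal law depends on $(O,\theta^*)$ only through $(E,\varphi)$. Given $E$, the vector $u$ is uniform on the unit sphere of $E^\perp$, which has dimension $d-m+1$. Given $(E,u)$, we have $\varphi\sim\mathcal N(b'u,I_d)$. Success means $\|\varphi-\hat\theta-b'u\|\le1/2$.

Suppose instead that $\varphi$ were drawn from $\mathcal N(0,I_d)$, independently of $(E,u)$. Then $\varphi-\hat\theta$ would be independent of $u$ given $E$. By Lemma 2.3(3), success would have probability at most $(5/8)^{d-m}\le(5/8)^{d/2}$.

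The likelihood ratio between the true experiment and this one has second moment $e^{b'^2}\le e$. By Cauchy–Schwarz, success on ideal rows has probability at most $\sqrt e\,(5/8)^{d/4}\le2e^{-0.11d}$.

By (7), each trial for this guess succeeds with probability at most $2e^{-0.07d}$. So all $L$ of them fail with probability $1-o(1)$. ∎

The test runs in polynomial time, so Claims 5.4 and 5.5 contradict Conjecture 5.2. ∎

## 6 Discussion

For regression with noise of bounded variance, Theorems 3.1, 5.1 and 5.3 determine the sample complexity of polynomial-time pure DP in $d$, $\alpha$ and $\varepsilon$ together, up to logarithms and an arbitrarily small power of $d$. The algorithm and the statistical lower bound are unconditional. The optimality of the exponent $4/3$ rests on Conjecture 5.2.

On the question raised in [Sin23], direction-wise accuracy can be achieved efficiently without private preconditioning, and for a general covariance this saves a polynomial number of samples. For product distributions themselves, our bound does not improve on [Sin23].

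Three questions remain open. For Gaussian noise and small $\alpha$, the term $d/(\alpha^2\varepsilon)$ is not statistically optimal, and we do not know the best efficient dependence on $\alpha$. For covariance-aware mean estimation we prove only the upper bound. Finally, our algorithm solves semidefinite programs of order $nd$, and a practical algorithm with the same sample size would be valuable.
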